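# LINEAR SPACES THAT OBEY THE ARGUMENT PRINCIPLE

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Let $L$ be a linear space of smooth functions on the unit circle that differs from the Hardy space by a smoothing operator. We prove that the winding numbers of the functions in $L$ and in its annihilator are bounded below if and only if $L$ consists, up to a common factor and finitely many interpolation conditions, of the boundary values of the holomorphic functions on a finite Riemann surface. Neither the surface nor any multiplicative structure is given in advance. For the disc we prove a version for continuous functions that does not involve the annihilator.

## 1. Introduction and the main result

Let $\Delta$ be the open unit disc. If $f$ is continuous and zero-free on $b\Delta$, let $2\pi W(f)$ be its change of argument around $b\Delta$. Following work of Alexander and Wermer [AW], Stout [S] and Wermer [W], Globevnik proved the following converse of the argument principle.

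**THEOREM 1.0** [G1] *Let $f\in C(b\Delta)$. If $W(f+p)\ge0$ for all polynomials $p$ for which $f+p$ is zero-free on $b\Delta$, then $f$ belongs to the disc algebra.*

There are versions for multiply connected domains [G2], for finite Riemann surfaces [G3] and for meromorphic extensions [G4], [RY]. In each of them the holomorphic functions are known beforehand, and one more function is tested against them. In [AW] the surface is unknown, but the hypothesis concerns all polynomials in the given functions, so an algebra is known beforehand. We ask whether winding numbers can produce both the algebra and the surface from a linear space.

The space has to be large, and we use the standard notion of size. Write $C^\infty=C^\infty(b\Delta)$, and let $P$ be the projection that keeps the Fourier coefficients of index $\ge 0$. A subspace $L\subset C^\infty$ is *of Hardy type* if it is the range of a projection $Q$ on $C^\infty$ such that $Q-P$ is an integral operator with smooth kernel. These spaces form the smooth Grassmannian of [PS]. For instance, every smoothing operator from the nonnegative to the negative frequencies has a graph of Hardy type. Put
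$$\langle f,g\rangle=\frac1{2\pi i}\int_{b\Delta}fg\,dz,\qquad L^\perp=\{g\in C^\infty:\ \langle f,g\rangle=0\ \text{ for all } f\in L\}.$$
A statement such as "$W\ge\mu$ on $L$" always refers to the elements of $L$ that are zero-free on $b\Delta$.

A *finite Riemann surface with boundary $b\Delta$* is the closure $\Sigma$ of a connected, smoothly bounded, relatively compact domain in a Riemann surface, together with an orientation preserving diffeomorphism of $b\Delta$ onto $b\Sigma$. Let $A(\Sigma)$ consist of the functions in $C^\infty$ that extend continuously to $\Sigma$ and holomorphically to its interior. The Cauchy integral on $\Sigma$ shows that $A(\Sigma)$ is of Hardy type. Our main result is the following.

**THEOREM 1.1** *For a space $L$ of Hardy type the following are equivalent.*

(a) *$W$ is bounded below on $L$ and on $L^\perp$.*

(b) *There are a finite Riemann surface $\Sigma$ with boundary $b\Delta$, and functions $w\in L$ and $q\in A(\Sigma)$, both zero-free on $b\Delta$, such that*
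$$qA(\Sigma)\subset w^{-1}L\subset A(\Sigma).$$

*If* (a) *holds, then $w$ may be any zero-free element of $L$ with the least winding number.*

Thus $w^{-1}L$ is cut out of $A(\Sigma)$ by finitely many linear conditions on the jets at the zeros of $q$. If $1\in L$ and $W\ge0$ on $L$, one can take $w=1$.

The spaces in (b) are essentially those that Krichever's construction attaches to algebraic curves, possibly singular [K], [SW]. Mulase [M] characterized the latter by the finite dimensionality of their orbits under the KP flows. Theorem 1.1 characterizes them by a topological inequality.

The implication from (b) to (a) is easy. Let $\rho\,dz$ be the restriction to $b\Delta$ of a holomorphic 1-form that has no zeros near $\Sigma$. A measure on $b\Sigma$ that annihilates the holomorphic functions is the boundary value of a holomorphic differential of class $H^1$ [R]. Hence
$$A(\Sigma)^\perp=\rho A(\Sigma).\tag{1.1}$$
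So (b) gives $L\subset wA(\Sigma)$ and $L^\perp\subset \rho(wq)^{-1}A(\Sigma)$, and the argument principle on $\Sigma$ gives (a).

The converse occupies Sections 2 to 5. Section 6 shows that the condition on $L^\perp$ cannot be omitted. In Section 7 we prove a theorem for the disc that needs neither this condition nor smoothness. It reduces to Theorem 1.0 when $f_n=z^n$.

**THEOREM 1.2** *Let $L$ be a linear subspace of $C(b\Delta)$ on which $W\ge0$. Suppose that $L$ contains Lipschitz functions $f_0,f_1,\dots$ with $Pf_n=z^n$, that $f_0$ is zero-free, and that $f_1/f_0$ is one-to-one. Then there is an orientation preserving homeomorphism $\psi$ of $b\Delta$ such that every element of $L$ has the form $f_0\cdot(F\circ\psi)$ with $F$ in the disc algebra.*

## 2. Spaces of Hardy type

Let $\Omega=\{|z|>1\}\cup\{\infty\}$. Let $M_k$ be the space of functions in $C^\infty$ whose Fourier coefficients of index $>k$ vanish, and let $M=\bigcup_kM_k$. We regard the elements of $M$ as meromorphic functions on $\Omega$.

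Let $h\not\equiv0$ be meromorphic on $\Omega$ with no finite poles. Its *order* is the highest exponent in its Laurent series. We put
$$\delta(h)=(\text{order of }h)-(\text{number of zeros of }h\text{ in }\Omega\setminus\{\infty\}).$$
If $h\in M$ is zero-free on $b\Delta$, then $\delta(h)=W(h)$. For Laurent series with finitely many positive powers, $\langle f,g\rangle$ means the coefficient of $z^{-1}$ in $fg$. On $M$ this agrees with the earlier definition.

Let $L$ be of Hardy type, and let $\mathcal L$ be its closure in $L^2$, which is the range of $Q$ on $L^2$. For $f\in\mathcal L$ the function $f-Pf=(Q-P)f$ is smooth. Consequently,
$$f\in\mathcal L\ \text{ and }\ Pf\text{ a polynomial}\quad\Longrightarrow\quad f\in L\cap M.$$
The map $P:\mathcal L\to H^2$ is Fredholm, because $Q$ inverts it modulo compact operators.

If $u\in C^\infty$ is zero-free, then $uL$ is of Hardy type, with projection $uQu^{-1}$, since the commutator of $u$ and $P$ has smooth kernel. The transpose of $P$ with respect to $\langle\, ,\rangle$ is $I-P$. So $L^\perp$ is of Hardy type, with projection $I-Q^t$. Moreover $(uL)^\perp=u^{-1}L^\perp$ and $L^{\perp\perp}=L$.

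**LEMMA 2.1** *The space $L\cap M$ is dense in $L$ in the $C^\infty$ topology. For all large $n$ it contains a function $f_n$ of order $n$, zero-free on $b\Delta$, such that $f_{n+1}/f_n$ is a smooth embedding of $\overline\Omega$ into the Riemann sphere.*

**Proof.** Choose a finite dimensional space $E$ of polynomials complementary to $P\mathcal L$ in $H^2$. Choose a bounded operator $T:H^2\to\mathcal L$ such that $\phi-PT\phi\in E$ for all $\phi$. The identity
$$T\phi=\phi-(\phi-PT\phi)+(Q-P)T\phi$$
shows that $T$ is continuous in the $C^\infty$ topology. If $f\in L$ and $s$ is a polynomial, then $f-T(Pf-s)\in L\cap M$. Letting $s\to Pf$ proves the density.

Now take $f=Qz^n$ and $s=z^n$. We get $f_n=z^n+r_n\in L\cap M$ with $Pr_n\in E$. Since $Q-P$ has smooth kernel, every $C^k$ norm of $r_n$ decays faster than any power of $n$. Hence $z^{-n}f_n\to1$ and $f_n/f_{n+1}\to\zeta$ in $C^1(\overline\Delta)$, as functions of $\zeta=1/z$. The remaining assertions follow. ∎

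**LEMMA 2.2** *If $W\ge\mu$ on $L$, then $\delta(h)\ge\mu$ for every nonzero $h\in L\cap M$.*

**Proof.** Take $f_n$ from Lemma 2.1 with $n$ larger than the order of $h$. The curve $(h/f_n)(b\Delta)$ has zero area, so $h+\varepsilon f_n$ is zero-free on $b\Delta$ for some sequence $\varepsilon\to0$. The function $z^{-n}(h+\varepsilon f_n)$ has $n-W(h+\varepsilon f_n)\le n-\mu$ zeros in $\Omega$. By Hurwitz's theorem the same bound holds for the number of zeros of $z^{-n}h$, which is $n-\delta(h)$. ∎

**LEMMA 2.3** *A formal series $\sum_{j\le0}c_jz^j$ that annihilates $L\cap M$ is the Fourier series of an element of $L^\perp\cap M$.*

**Proof.** The series defines a linear functional on $M/(L\cap M+M_{-2})$. Let $\mathcal M$ be the closure of $M_{-2}$ in $L^2$. By the Fredholm property, $\mathcal L+\mathcal M$ is closed and has finite codimension. The natural map
$$M/(L\cap M+M_{-2})\longrightarrow L^2/(\mathcal L+\mathcal M)$$
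is injective, because an element of $\mathcal L\cap(M+\mathcal M)$ lies in $L\cap M$. It has dense range, so it is bijective.

The functional is therefore given by some $\gamma\in L^2$ that annihilates $\mathcal L$ and $\mathcal M$. Testing on powers of $z$ shows that the given series is the Fourier series of $\gamma$. Since $\gamma$ lies in the range of $I-Q^t$ and $P\gamma$ is constant, $\gamma\in L^\perp\cap M$. ∎

## 3. Two estimates

Suppose that (a) holds. Divide $L$ by a zero-free element with the least winding number. Until the end of Section 5 we may then assume that, for some integer $m\ge1$,
$$1\in L,\qquad W\ge0\ \text{ on }L,\qquad W\ge-m\ \text{ on }L^\perp.\tag{3.1}$$

For a polynomial $p$ put $L_p=e^{-p}L$. The two inequalities in (3.1) hold for $L_p$ as well. By Lemma 2.2, $L_p\cap M_{-1}=\{0\}$. Hence the Fredholm operators
$$R_p:\mathcal L\to H^2,\qquad R_pf=P(e^{-p}f),$$
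are injective. They depend holomorphically on $p$, so their cokernels all have the same dimension $g$. The annihilator of the range of $R_p$ is $G_p=L_p^\perp\cap M_{-1}$. Over any finite dimensional space of polynomials, the spaces $G_p$ form a holomorphic vector bundle of rank $g$, and $R_p$ locally has a left inverse that is holomorphic in $p$.

Call $p$ *admissible* if $1$ is in the range of $R_p$. Then there is a unique $h_p\in L_p$ with $Ph_p=1$. We have $h_p(\infty)=1$, and $h_p$ has no zeros in $\Omega$ by Lemma 2.2. The polynomial $0$ is admissible. For admissible $p$ define three spaces of meromorphic functions on $\Omega$:
$$N_p=h_p^{-1}(L_p\cap M),\qquad N_p^*=h_p\,(L_p^\perp\cap M),\qquad K_p=h_pG_p\subset N_p^*.$$
The spaces $N_p$ and $N_p^*$ annihilate each other, and $1\in N_p$. By Lemma 2.2, $\delta\ge0$ on $N_p\setminus\{0\}$ and $\delta\ge-m$ on $N_p^*\setminus\{0\}$. Since $\langle1,\kappa\rangle=0$ for $\kappa\in K_p$, we can write
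$$\kappa=\sum_{j\ge1}\kappa_jz^{-j-1},\qquad \kappa_j=\langle z^j,\kappa\rangle.$$

Let $s$ be a polynomial. Then $P(h_ps)$ is in the range of $R_p$ exactly when $h_ps$ annihilates $G_p$. In other words,
$$\text{there is }v\in N_p\text{ with }v=s+O(1/z)\iff\langle s,\kappa\rangle=0\ \text{ for all }\kappa\in K_p.\tag{3.2}$$
Such a $v$ is unique. We call $s$ its *polynomial part*.

The next two estimates are uniform in $p$. The first is the classical area theorem for multivalent functions.

**LEMMA 3.1** *If $v=\sum a_jz^j\in N_p$, then $\sum_{j\ge1}j|a_{-j}|^2\le\sum_{j\ge1}j|a_j|^2$.*

**Proof.** We may assume that $v$ is not constant. Let $r>1$. If $c$ is not on the curve $v(rb\Delta)$, then the winding number of this curve around $c$ is at least $\delta(v-c)\ge0$. The integral of the winding number over $c\in\mathbb C$ equals $\pi\sum_jj|a_j|^2r^{2j}$, so this sum is nonnegative. Let $r\to1$. ∎

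For the second we need Cartwright's theorem [C], [H, Chapter 2]. It states that if $F=\sum b_j\zeta^j$ is holomorphic in $\Delta$ and takes no value more than $m$ times, then
$$|F(\zeta)|\le C(m)\max_{0\le j\le m}|b_j|\qquad(|\zeta|\le1/2).$$

**LEMMA 3.2** *There is a constant $C$, depending only on $m$, such that for all admissible $p$ and all $\kappa\in K_p$,*
$$|\kappa_j|\le C\,8^j\max_{1\le i\le m}|\kappa_i|\qquad(j\ge1).$$

**Proof.** By Lemma 3.1, for $v=\sum a_jz^j\in N_p$ the coefficient $a_{-1}$ is a linear functional of $(a_j)_{j\ge1}$. Its norm with respect to $(\sum j|a_j|^2)^{1/2}$ is at most $1$. By the Hahn–Banach theorem there are numbers $c_j$ with $|c_j|\le\sqrt j$ such that $a_{-1}=\sum_{j\ge1}c_ja_j$ on $N_p$. Thus
$$\eta=1-\sum_{j\ge1}c_jz^{-j-1}$$
annihilates $N_p$. Lemma 2.3, applied to $L_p$ and $\eta/h_p$, gives $\eta\in N_p^*$. Also $|\eta-1|\le1/2$ for $|z|\ge4$.

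Let $\kappa\ne0$. For every $c\in\mathbb C$, the function $\kappa-c\eta$ is a nonzero element of $N_p^*$ that is holomorphic on $\Omega$. So it has at most $m$ zeros in $\Omega$. Hence $F(\zeta)=(\kappa/\eta)(4/\zeta)$ takes no value more than $m$ times in $\Delta$.

The Taylor coefficients of $F$ of index at most $m$ are bounded by a constant times $\max_{i\le m}|\kappa_i|$. Cartwright's theorem gives a bound of the same form for $\kappa$ on $|z|\ge8$. Cauchy's estimates finish the proof. ∎

## 4. Multipliers

Let $\mathcal A=\{\varphi\in M:\ \varphi L\subset L\}$. This is an algebra. So far we know only that it contains the constants. The following proposition is the main step.

**PROPOSITION 4.1** *For every $d\ge m$ we have $\dim(\mathcal A\cap M_d)\ge d-g-gm$.*

We shall construct entire curves of admissible polynomials along which $N_p$ stays bounded. By Liouville's theorem $N_p$ is constant along them, and their velocities give multipliers.

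**Proof.** Identify the polynomials $p$ of degree at most $d$ with $p(0)=0$ with $\mathbb C^d$. Let $Y\subset\mathbb C^d$ be the set of admissible ones.

*Step 1. The manifold $Y$.* Let $\gamma^1(p),\dots,\gamma^g(p)$ be a local holomorphic basis of $G_p$. Locally, $Y$ is given by the equations $\langle1,\gamma^i(p)\rangle=0$. In particular $Y$ is closed in $\mathbb C^d$.

Let $p\in Y$, and let a dot denote differentiation in a direction $s\in\mathbb C^d$. Since $e^{-p}\gamma^i(p)$ annihilates $L$, the function $\dot\gamma^i-s\gamma^i$ annihilates $L_p$, and in particular $h_p$. Also $P\dot\gamma^i=0$. Therefore
$$\langle1,\dot\gamma^i\rangle=\langle h_p,\dot\gamma^i\rangle=\langle s,h_p\gamma^i\rangle.$$
By Lemma 3.2, the map $\kappa\mapsto(\kappa_1,\dots,\kappa_m)$ is injective on $K_p$. Since $d\ge m$, the defining equations have independent differentials. So $Y$ is a closed complex submanifold of codimension $g$. By (3.2), its tangent vectors at $p$ are exactly those $s\in\mathbb C^d$ that are polynomial parts of elements of $N_p$. The function $h_p$ is holomorphic in $p\in Y$, with values in $L^2$.

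We need a rule for differentiation. Let $s$ be tangent to $Y$ at $p$, and let $v\in N_p$ have polynomial part $s$. Let $n(p)\in N_p$ be a family of bounded order such that $h_pn(p)$ is holomorphic in $p$. Then
$$\dot n+vn\in N_p.\tag{4.1}$$
Indeed, differentiating the relation $e^ph_pn\in\mathcal L$ gives $\dot n+(s+\dot h_p/h_p)n\in N_p$. The case $n=1$ shows that $s+\dot h_p/h_p=v$, because $\dot h_p=O(1/z)$.

*Step 2. Coordinates.* Choose $J\subset\{1,\dots,m\}$ with $g$ elements such that $\kappa\mapsto(\kappa_j)_{j\in J}$ is an isomorphism of $K_0$ onto $\mathbb C^J$. Let $U$ be the component containing $0$ of the open subset of $Y$ on which the same holds for $K_p$. For $p\in U$ let $\kappa^i$, $i\in J$, be the basis of $K_p$ with $\kappa^i_j=\delta_{ij}$ for $j\in J$.

For every positive integer $l\notin J$ put
$$e_l=z^l-\sum_{i\in J}\kappa^i_l\,z^i .$$
By (3.2), $e_l$ is the polynomial part of some $v_l\in N_p$, and $N_p$ is spanned by $1$ and the $v_l$. The functions $h_pv_l$ depend holomorphically on $p\in U$, since they are obtained by applying a left inverse of $R_p$. The $e_l$ with $l\le d$ form a holomorphic frame for the tangent bundle of $U$.

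Apply (4.1) with $s=e_l$ and $n=v_j$, and pair the result with $\kappa^i$. Since $\dot v_j=-\sum_{i\in J}\dot\kappa^i_jz^i+O(1/z)$, the derivative of $\kappa^i_j$ along $e_l$ is
$$e_l(\kappa^i_j)=\langle v_lv_j,\kappa^i\rangle\qquad(i\in J,\ \ j,l\notin J,\ \ l\le d).\tag{4.2}$$
The right side is a polynomial in finitely many Laurent coefficients of $v_l$, $v_j$ and $\kappa^i$.

Define the holomorphic map
$$\pi=(\kappa^i_j)_{i\in J,\ j\le m}:U\to\mathbb C^{gm}.$$
Let $Z$ be any fibre of $\pi$. It has two properties.

(i) *$Z$ is closed in $\mathbb C^d$.* The image of $K_p$ in $\mathbb C^m$ defines a continuous map from all of $Y$ to a Grassmannian. The set $U$ is a component of the preimage of an affine chart, and $\pi$ is this map written in that chart. So $Z$ is closed in $Y$.

(ii) *Each Laurent coefficient of each $\kappa^i$ and each $v_l$ is bounded on $Z$, and so is each derivative* (4.2). On $Z$ the coefficients $\kappa^i_j$ with $j\le m$ are constant. Lemma 3.2 then bounds every $\kappa^i_j$. This bounds the polynomials $e_l$, and Lemma 3.1 bounds the remaining coefficients of $v_l$.

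*Step 3. Entire curves.* Let $r\le gm$ be the maximal rank of $d\pi$ on $U$, attained at $p_0$. Let $Z$ be the fibre through $p_0$. Choose components $\pi_1,\dots,\pi_r$ of $\pi$ and frame vectors $e_{l_1},\dots,e_{l_r}$ such that $\det(e_{l_b}\pi_a)\neq0$ at $p_0$. For each of the other $d-g-r$ frame vectors $e_l$, define a holomorphic vector field on $U$ by expanding the following determinant along its first row:
$$X_l=\det\begin{pmatrix}e_l&e_{l_1}&\cdots&e_{l_r}\\ e_l\pi_1&e_{l_1}\pi_1&\cdots&e_{l_r}\pi_1\\ \vdots&\vdots&&\vdots\\ e_l\pi_r&e_{l_1}\pi_r&\cdots&e_{l_r}\pi_r\end{pmatrix}.$$
If $r=0$, this means $X_l=e_l$. The vectors $X_l(p_0)$ are linearly independent.

All minors of $d\pi$ of size $r+1$ vanish on $U$. So $X_l$ annihilates every component of $\pi$, and its integral curve $p(t)$ with $p(0)=p_0$ stays in $Z$. By (ii), $X_l$ is bounded on $Z$ as a map into $\mathbb C^d$.

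It follows that $p(t)$ is defined for all $t\in\mathbb C$. Indeed, suppose that it is defined on a disc $|t|<t_0$. It has bounded derivative, so by (i) it stays in a compact subset of $Z\subset U$. Integral curves starting in this compact set exist for a uniform time. Hence $p(t)$ extends to a larger disc.

*Step 4. Liouville's theorem.* By (ii), the Laurent coefficients of every $v_j(p(t))$ are bounded entire functions of $t$. So every $v_j$ is constant along the curve. Let $v\in N_{p_0}$ have polynomial part $X_l(p_0)$. Then (4.1) gives $vv_j\in N_{p_0}$ for all $j$, and therefore
$$v\,(L_{p_0}\cap M)\subset L_{p_0}\cap M.$$
By Lemma 2.1, $L_{p_0}\cap M$ contains a function that is zero-free on $b\Delta$. So $v$ is smooth up to $b\Delta$, that is, $v\in M_d$. By density $vL_{p_0}\subset L_{p_0}$, and so $vL\subset L$.

We have found $d-g-r\ge d-g-gm$ independent elements of $\mathcal A\cap M_d$. ∎

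## 5. Proof of Theorem 1.1

We continue to assume (3.1). We must find $\Sigma$ and $q$ with $qA(\Sigma)\subset L\subset A(\Sigma)$.

*The function field.* Put $V=L\cap M$ and $V^*=L^\perp\cap M$. Both are $\mathcal A$-modules, and $\mathcal A\subset V$. By Lemma 2.2, the orders of their nonzero elements are bounded below. By Proposition 4.1, $\mathcal A$ contains elements of every sufficiently large order.

Fix $\varphi\in\mathcal A$ of order $k\ge1$. In each of $\mathcal A$, $V$ and $V^*$, choose an element of least order in each residue class modulo $k$. This gives a basis with $k$ elements over $\mathbb C[\varphi]$. So the field of fractions $\mathcal K$ of $\mathcal A$ has degree $k$ over $\mathbb C(\varphi)$. It is the field of meromorphic functions on a compact Riemann surface $X$, and $\varphi$ has degree $k$ on $X$. The elements of $\mathcal K$ are also meromorphic functions on $\Omega$. This inclusion of fields is induced by a holomorphic map $\iota:\Omega\to X$.

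Let $F$ be $V$ or $V^*$, and let $f,f_*\in F$ be nonzero. Comparing orders shows that $\mathcal Af_*$ has finite codimension in $F$. So it meets the infinite dimensional space $\mathcal Af$ nontrivially, and
$$f/f_*\in\mathcal K.\tag{5.1}$$

*The surface.* By Lemma 2.1 and (5.1), $\mathcal K$ contains a function $\xi$ that embeds $\overline\Omega$ smoothly into the sphere, onto a closed Jordan domain $D$. In particular $\iota$ is injective. Hence $\varphi$ has a pole of order $k$ at $\iota(\infty)$, and no other pole on $X$.

We claim that $\iota$ extends to a smooth embedding of $\overline\Omega$. The map $\sigma=\iota\circ\xi^{-1}$ is a section, over the interior of $D$, of the branched covering $\xi:X\to\mathbb C\cup\{\infty\}$. Let $c\in bD$. The cluster set of $\sigma$ at $c$ is connected and lies in a finite fibre, so it is a single point $x$.

Let $e$ be the local degree of $\xi$ at $x$. Near $x$, every element of $\mathcal K$ is a convergent Laurent series in $(\xi-c)^{1/e}$. An element of $\mathcal A$ is smooth on $D$ up to $c$ as a function of $\xi$, so its series contains only integral powers of $\xi-c$. The same then holds for every element of $\mathcal K$. As $\mathcal K$ contains a function with a simple zero at $x$, we get $e=1$. Thus $\sigma$ is a local inverse of $\xi$ near $c$, and the claim follows.

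Put $\Sigma=X\setminus\iota(\Omega)$. This is a finite Riemann surface with boundary $b\Delta$. It lies in the open Riemann surface $X\setminus\{\iota(\infty)\}$, on which holomorphic functions with prescribed zeros, or with finitely many prescribed jets, exist.

*Two inclusions.* Let $F$ be $V$ or $V^*$, and let $f_*\in F$ be zero-free on $b\Delta$. For $F=V$ take $f_*=1$. By (5.1), the elements of $F/f_*$ are meromorphic on $X$. They have no poles on $b\Sigma$. They form a finitely generated module over $\mathbb C[\varphi]$, and $\varphi$ has no pole on $\Sigma$. So there is a least effective divisor in the interior of $\Sigma$ that bounds all their poles in $\Sigma$.

Choose a function holomorphic near $\Sigma$ with this divisor of zeros. Call it $a$ for $F=V$ and $a^*$ for $F=V^*$. By the density in Lemma 2.1,
$$aL\subset A(\Sigma),\qquad L^\perp\subset (f_*/a^*)A(\Sigma),$$
where $f_*$ now denotes the element chosen in $V^*$. The functions in $aL$ have no common zero in $\Sigma$, by the choice of $a$ and because $1\in L$. Taking annihilators in the second inclusion and using (1.1), we get
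$$qA(\Sigma)\subset L,\qquad\text{where } q=\rho a^*/f_*\ \text{ is zero-free on }b\Delta.$$

*The function $a$ has no zeros.* The function $aq\in A(\Sigma)$ has finitely many zeros. Choose $f\in aL$ that vanishes at none of them. By interpolating the jets of $\log f$ at these points, we find $u\in A(\Sigma)$ with $e^u-f\in aqA(\Sigma)$. Then $e^u/a\in L$, and (3.1) gives $W(a)\le0$. So $a$ has no zeros in $\Sigma$.

Hence $L\subset A(\Sigma)$, and in particular $q\in A(\Sigma)$. This proves (b), together with the last assertion of the theorem. ∎

## 6. An example

The two halves of (a) are independent. Write $A=A(\overline\Delta)$.

**PROPOSITION 6.1** *Let $u(z)=e^{1/z}$ and $L=\{f\in A:\langle f,u\rangle=0\}$. Then $L$ is of Hardy type and $W\ge0$ on $L$, but $W$ is not bounded below on $L^\perp$, and* (b) *fails.*

**Proof.** Since $\langle1,u\rangle=1$, the operator $f\mapsto Pf-\langle Pf,u\rangle$ is a projection onto $L$ of the required kind. We have $L\subset A$ and $L^\perp=A+\mathbb Cu$.

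Suppose that $W$ is bounded below on $L^\perp$. Theorem 1.1, applied to $L^\perp$, gives $\Sigma$ and $w$ such that $u/w$ and all $z^n/w$, $n\ge0$, belong to $A(\Sigma)$. Then $z$ extends meromorphically through $\Sigma$. It has no poles, since $z^n/w$ has none for any $n$. By the argument principle it maps $\Sigma$ conformally onto $\overline\Delta$. So $u=(u/w)/(1/w)$ extends meromorphically through $\Delta$, which is false. Thus (a) fails, and so does (b). ∎

The same argument applies to any $u\in C^\infty$. If $W$ is bounded below on $A+\mathbb Cu$, then $u$ extends meromorphically through $\Delta$. This special case of Theorem 1.1 is due to Raghupathi and Yattselev [RY], who proved it for Hölder exponents above $1/2$ and also counted the poles.

In Proposition 6.1 the space $L$ is still contained in $A$. We do not know whether a lower bound for $W$ on $L$ alone always implies an inclusion $L\subset wA(\Sigma)$. Theorem 1.2, to which we now turn, gives such an inclusion when every polynomial occurs as $Pf$ and $W\ge0$. All of the functions $f_n$ are needed there: by [G1, Proposition 4.1], $W\ge0$ on the span of $1,z,\dots,z^{n-1},z^n+1/(2z)$.

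## 7. Continuous functions and the disc

Here Liouville's theorem is replaced by the following fact.

**LEMMA 7.1** *Let $B_n$, $n\ge0$, be symmetric holomorphic functions on $\Delta^n$ with a common bound, such that $B_{n+1}(a,0)=B_n(a)$. Then every $B_n$ equals the constant $B_0$.*

**Proof.** Let $c$ be the coefficient of a nonconstant monomial in $B_k$. In $B_{kn}$ the same coefficient occurs for at least $n$ different monomials, one in each of $n$ disjoint blocks of variables. By Parseval's identity $n|c|^2\le\sup|B_{kn}|^2$. So $c=0$. ∎

**Proof of Theorem 1.2.** Let $V_n$ be the span of $f_0,\dots,f_n$, and put
$$E_n=\{\zeta^nf(1/\zeta):f\in V_n\}.$$
This is a space of holomorphic functions on $\Delta$ of dimension $n+1$, and $\zeta E_n\subset E_{n+1}$. For $f\in V_n$ the function $f/f_0$ is Lipschitz, so its range has zero area. The proof of Lemma 2.2, with the perturbations $f+\varepsilon f_0$, shows that a nonzero element of $E_n$ has at most $n$ zeros in $\Delta$. In particular $f_0$ has no zeros in $\overline\Omega$, and $W(f_0)=0$.

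Let $a=(a_1,\dots,a_n)\in\Delta^n$. For $h\in E_n$ consider the conditions on divided differences
$$h[a_1]=\dots=h[a_1,\dots,a_n]=0,\qquad h[a_1,\dots,a_n,0]=1.$$
They form a square linear system whose coefficients are holomorphic in $a$. It is nonsingular, since a solution of the homogeneous system has $n+1$ zeros. Its solution is
$$h(\zeta)=u_a(\zeta)\prod_{j=1}^n(\zeta-a_j),$$
where $u_a$ is zero-free and $u_a(0)=1$. The function $u_a(\zeta)$ is holomorphic and symmetric in $a$. Since $\zeta E_n\subset E_{n+1}$, we have $u_{(a,0)}=u_a$.

Let $b=1/2$ and put
$$\Phi_a(\zeta)=\Big(\frac1\zeta-\frac1b\Big)\frac{u_{(a,b)}(\zeta)}{u_a(\zeta)}.$$
For every $c\in\mathbb C$, the function $(\Phi_a-c)\,\zeta u_a\prod(\zeta-a_j)$ is a nonzero element of $E_{n+1}$. So $\Phi_a-c$ has at most one zero. Thus $\Phi_a$ is univalent, $\Phi_a=1/\zeta+O(1)$ at $0$, and $\Phi_a(b)=0$.

By the area theorem, for each fixed $\zeta\neq0$ the numbers $\Phi_a(\zeta)$ are bounded independently of $n$ and $a$. Lemma 7.1 shows that $\Phi_a$ does not depend on $a$. Taking $n=0$, we find
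$$\Phi_a(1/z)=\varphi(z)-\varphi(2),\qquad\text{where }\varphi=f_1/f_0.$$

Let $F_a\in V_n$ correspond to the solution $h$ above. The definition of $\Phi_a$ says that $F_{(a,b)}=-b\,(\varphi-\varphi(2))F_a$. Taking $a=(b,\dots,b)$ and using induction, we get $f_0(\varphi-\varphi(2))^n\in V_n$. Hence $L$ contains $f_0\cdot(p\circ\varphi)$ for every polynomial $p$.

The curve $\varphi(b\Delta)$ bounds a Jordan domain $D$. It is positively oriented, because $W(\varphi-c)=W(f_1-cf_0)\ge0$ for $c\in D$. Let $\chi:\overline D\to\overline\Delta$ be a Riemann map, extended by Carathéodory's theorem, and put $\psi=\chi\circ\varphi$.

Let $f\in L$ and $F=(f/f_0)\circ\psi^{-1}$. Suppose that $p$ is a polynomial such that $F+p$ is zero-free on $b\Delta$. By Mergelyan's theorem, $p\circ\chi$ is a uniform limit on $\overline D$ of polynomials $p_\nu$. For large $\nu$,
$$W(F+p)=W\big(f+f_0\cdot(p_\nu\circ\varphi)\big)-W(f_0)\ge0.$$
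By Theorem 1.0, $F$ belongs to the disc algebra. ∎

Several ideas used above are borrowed. The deformations $e^{-p}L$ and the functions $h_p$ are the KP flows and, in essence, the Baker functions of [SW]. The passage from an algebra of multipliers to a compact curve in Section 5 is the classical argument found in [K], [M] and [SW]. The idea of obtaining multiplicativity from the absence of zeros, by means of exponentials and entire functions, goes back to Gleason [Gl] and to Kahane and Żelazko [KZ]. Lemma 7.1 is a holomorphic relative of the Hewitt–Savage zero-one law.
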